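# Exact length dependence of quality factors and mode volumes in weakly disordered *LN* photonic crystal slab cavities

Claude

*Autonomous unpublished manuscript*

## Abstract

We develop an analytical theory of the crossover from Fabry–Pérot modes to Anderson-localized modes in *LN* photonic crystal slab cavities. We work in the band-edge limit, where the disorder $\sigma$ is weak and the scaled length $L\propto N\sigma^{2/3}$ is arbitrary, and we treat multiple scattering exactly. Our central result holds for every mode and every length: once the resonance frequencies are given, the mirror losses of different modes are independent and follow an explicit distribution. From it we prove that the mean quality factor of the fundamental mode increases strictly with length, so that no optimal length exists. Its deficit with respect to the waveguide value decays only as $1/[L(\ln L)^{1/3}]$, and we determine the coefficient. The mean mode volume, in contrast, does not saturate. It is bounded by the mean mirror loss, reaches a maximum, and then falls logarithmically. We also obtain the probability that a long cavity remains sensitive to its mirrors, and a closed formula for the mean inverse participation ratio of the waveguide Anderson modes at every frequency across the band edge.

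---

Fabrication disorder has its strongest effect on a photonic crystal slab (PCS) waveguide near a band edge, where back-scattering is enhanced [1] and light localizes [2,3]. The lowest resonances of an *LN* cavity, formed by $N$ missing holes, approach the band edge of the *W*1 waveguide as $N$ grows, so long cavities are exposed to the same physics. Xue *et al.* [4] measured a minimum of the lasing threshold as a function of $N$, and inferred that disorder maximizes the quality factor $Q$ at a particular length. Vasco and Hughes [5] examined this question with the three-dimensional Bloch mode expansion (BME) [6], using $N\le 35$, $\sigma=0.01a$ (with $a$ the lattice parameter) and 20 realizations. They found that $Q$ and the mode volume $V$ level off below the values of the *W*1 Anderson modes, and that the fundamental mode behaves as a localized state for $N\ge31$. A calculation of this size cannot exclude a shallow maximum, and it does not determine how the limit is approached.

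On the analytical side, the effective photon mass is known to control band-edge localization [7], and the corresponding Schrödinger equation with a white-noise potential has a long history. Its density of states, Lyapunov exponent and $\sigma^{2/3}$ scaling are classical [8,9]. The lowest levels [10,11] and their eigenfunctions [12] are understood for very long samples, and a finite-length description of level counting is available even for many channels [13]. Eigenfunction statistics [14] and resonance widths [15] have been obtained inside the band. The closest work on losses is that of Fyodorov [16], who derived finite-length distributions of resonance widths and of the eigenfunction slope at one boundary. That derivation averages over a rapidly rotating phase and explicitly excludes band edges. It therefore does not cover the lowest modes of an *LN* cavity, for which the envelope wavelength, localization length and cavity length are all comparable.

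In this paper we solve for the joint statistics of the losses at both mirrors, given the spectrum, with no phase averaging and no restriction on length. This turns the saturation of $Q$ seen in Ref. [5] into a proven monotonicity with an explicit rate, and shows that $V$ behaves differently. The method combines two existing ideas: the deformations of a potential that preserve its Dirichlet spectrum [17], and the invariance of white noise under Hamiltonian flows of Korteweg–de Vries type [18]. In a cavity this invariance is broken by a boundary term, and that term is the difference between the two mirror losses. To our knowledge, Eqs. (13), (15), (18), (20), (22) and (28) are new. The reduction from Maxwell's equations to the envelope model is the usual leading-order effective-mass approximation, and we do not claim it as a theorem. All later results are exact statements about that model. No simulations were performed.

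Section 1 sets up the model and derives the identity on which the paper rests. Section 2 treats ideal cavities, and Sec. 3 obtains the statistics of $Q$ and $V$ with disorder. Section 4 gives the waveguide limit, Sec. 5 discusses when the mirrors matter, and Sec. 6 concludes.

## 1. Theoretical method

Near its edge, the fundamental *W*1 band is $\omega_k\simeq\omega_0+\alpha(k-\pi/a)^2$. If the BME is restricted to this region, the field is the real band-edge Bloch mode multiplied by a slow envelope $\psi$. As in Ref. [5], each in-plane hole coordinate receives an independent Gaussian shift of standard deviation $\sigma$. To first order, each unit cell then acquires an independent frequency shift of variance $\sigma^2b^2$, where $b^2=\sum_j|\partial\omega_0/\partial\mathbf r_j|^2$ is summed over the holes of one cell. On scales much larger than $a$, this is white noise of strength $a\sigma^2b^2$. We measure lengths in units of

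$$
\ell=\left(\frac{2\alpha^2}{a\sigma^2b^2}\right)^{1/3} \tag{1}
$$

and write $\omega=\omega_0+\alpha E/\ell^2$.

A mirror acts on a slow envelope through a condition $\psi+d\,\partial_n\psi=0$, where $\partial_n$ is the outward derivative and $d$ is a complex length of order $a$. We exclude the exceptional terminations for which $d$ diverges. The real part of $d$ fixes the offset $N_0$ in the scaled length $L=(N+N_0)a/\ell$. For $a/\ell\to0$ at fixed $L$, the modes $n=1,2,\dots$ obey

$$
-\psi_n''+\xi\psi_n=E_n\psi_n,\qquad \psi_n(0)=\psi_n(L)=0,\qquad \langle\xi(x)\xi(x')\rangle=2\delta(x-x'), \tag{2}
$$

with $\xi$ Gaussian and $\int\psi_n^2\,dx=1$.

There are two loss channels. The imaginary part of $d$ gives, to first order, decay rates $\Gamma_n^\pm=2\alpha\,\mathrm{Im}(d)\,w_n^\pm/\ell^3$ at the two mirrors, where

$$
w_n^-=\psi_n'(0)^2,\qquad w_n^+=\psi_n'(L)^2,\qquad S_n=w_n^++w_n^- . \tag{3}
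$$

Interference between the fields radiated by the two mirrors decays with $N$ and does not enter at this order.

The displaced holes also radiate. Since the band edge lies below the light line, the golden-rule amplitudes involve Fourier components of the disorder at wave vectors of order $1/a$. These are independent of the long-wavelength components that shape $\psi_n$. The mean rate is therefore proportional to $\sigma^2\int\psi_n^2\,dx$, and has the same value $\Gamma_\infty$ for every envelope. It sums of order $\ell/a$ uncorrelated contributions, so its relative fluctuations vanish in our limit. Thus

$$
Q_n=\frac{Q_\infty}{1+rS_n},\qquad V_n=\frac{V_0}{\max_x\psi_n^2}. \tag{4}
$$

Here $Q_\infty=\omega_0/\Gamma_\infty\propto\sigma^{-2}$ is the quality factor of the *W*1 Anderson modes, and $V_0\propto\sigma^{-2/3}$ is the mode volume of the band-edge Bloch mode normalized over a length $\ell$. The ratio $r=2\alpha\,\mathrm{Im}(d)/(\ell^3\Gamma_\infty)$ does not depend on $\sigma$. Equations (2)–(4) define the model.

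Let $s(x;E)$ and $\tilde s(x;E)$ solve the differential equation in (2), with $s(0)=0$, $s'(0)=1$ and $\tilde s(L)=0$, $\tilde s'(L)=-1$. Define $z^+=s'(L)/s(L)$ and $z^-=-\tilde s'(0)/\tilde s(0)$. With $u=s(x)/s(L)$, variation of the Riccati equation for $s'/s$ gives

$$
\frac{\delta z^+}{\delta\xi(x)}=u^2(x),\qquad -\partial_Ez^+=\int_0^Lu^2\,dx. \tag{5}
$$

At an eigenvalue, $\int s^2dx=s'(L)\,\partial_Es(L)$. Hence $z^+(E)$ has a simple pole at $E_n$ with residue $w_n^+$, and $dE_n/dL=-w_n^+$. Writing $w_n^\pm=g_ne^{\pm\kappa_n}$, the same relation gives

$$
g_n=\frac1{|\partial_Es(L;E_n)|}=\frac{\pi^2n^2}{L^3}\prod_{j\ne n}\frac{\pi^2j^2/L^2}{|E_j-E_n|}. \tag{6}
$$

The last step uses the standard factorization $s(L;E)=L\prod_j(E_j-E)L^2/(\pi j)^2$ [17,19]. The spectrum therefore fixes $g_n$, and only the asymmetry $\kappa_n$ remains free.

We now derive the basic identity. Let $h=y_1y_2$ be one of the following products of two solutions at a common energy $\zeta$:

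$$
h=\psi_n^2=\frac{\delta E_n}{\delta\xi}\quad(\zeta=E_n),\qquad\quad h=\frac{s\,\tilde s}{s(L)}=\frac{\delta\ln s(L;\zeta)}{\delta\xi}\quad(\mathrm{Im}\,\zeta\neq0). \tag{7}
$$

Both are gradients, and both vanish at the mirrors. For a functional $F$ of the disorder, let $\mathcal DF=2\int(\delta F/\delta\xi)\,h'\,dx$ be its rate of change under the deformation $\delta\xi=2h'$. Then

$$
\langle\mathcal DF\rangle=\Big\langle F\,\big[y_1'y_2'\big]_0^L\Big\rangle . \tag{8}
$$

The boundary term equals $w_n^+-w_n^-$ for the first choice of $h$, and $z^-(\zeta)-z^+(\zeta)$ for the second.

To prove Eq. (8), project $\xi$ onto its lowest $2M+1$ periodic Fourier modes on $[0,L]$, and call the projector $\Pi$. The coefficients are independent Gaussians of variance 2. Because $h(0)=h(L)$, we have $\Pi h'=\partial_x\Pi h$. This vector field is a constant antisymmetric matrix applied to a gradient, so its divergence vanishes. Gaussian integration by parts then gives

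$$
2\Big\langle\int\frac{\delta F}{\delta\xi}\,\Pi h'\,dx\Big\rangle=\Big\langle F\int\xi h'\,dx\Big\rangle .
$$

The wave equation implies $\xi h'=(y_1'y_2'+\zeta h)'$, which produces the boundary term.

It remains to let $M\to\infty$. The primitive $B$ of the truncated noise converges uniformly almost surely, and $R=1+\sup_{M,x}|B|$ has Gaussian tails [20]. In the variables $(y,\,y'-By)$, the wave equation is a linear system with coefficients $1$, $\pm B$ and $-(B^2+\zeta)$. Solutions and their derivatives with respect to $x$, $\zeta$ and $\xi$ therefore converge. Weighting $y$ by $R$ and applying Gronwall's inequality bounds them by $e^{CR}$, with $C$ independent of $M$. This also holds at $\zeta=E_n$, since $|\int\xi\psi^2|\le2R\|\psi\|\|\psi'\|$ implies $|E_n|\le CR^2$. The denominators are controlled by $\int|s|^2\ge c/R^3$ and $|s(L)s'(L)|\ge|\mathrm{Im}\,\zeta|\int|s|^2$. Every $F$ to which we apply Eq. (8) is thus bounded by $e^{CR}$ together with its gradient, and dominated convergence completes the proof.

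To evaluate $\mathcal D$, let $W_i=uy_i'-u'y_i$, so that $W_i'=(E-\zeta)uy_i$. Then $(W_1W_2)'=(E-\zeta)[u^2h'-(u^2)'h]$. Integrating and using Eq. (5) gives $\mathcal Dz^+(E)=[W_1W_2]_0^L/(E-\zeta)$. For the two choices in Eq. (7), this reads

$$
\mathcal Dz^+(E)=\frac{w_n^+}{E-E_n},\qquad\quad \mathcal Dz^+(E)=\frac{z^+(\zeta)-z^+(E)}{\zeta-E}. \tag{9}
$$

Finally, the long-length results use three known properties of Eq. (2).

(a) For $\mathrm{Im}\,\zeta>0$ and $L\to\infty$, the mean $\langle z^\pm(\zeta)\rangle$ tends to [8,9,21]

$$
\Omega(\zeta)=-\frac{\mathcal F'(\zeta)}{\mathcal F(\zeta)},\qquad \mathcal F(\zeta)=\mathrm{Bi}(-\zeta)+i\,\mathrm{Ai}(-\zeta). \tag{10}
$$

On the real axis $\Omega=\gamma-i\pi\nu$, where $\gamma>0$ is the Lyapunov exponent and $\nu$ is the integrated density of states per unit length. The Airy equation gives $\Omega'=\Omega^2+\zeta$, that is, $\rho\equiv\nu'=2\gamma\nu$ and $\gamma'=\gamma^2-\pi^2\nu^2+E$. For $E\to-\infty$, $\gamma\sim|E|^{1/2}$ and $\ln\nu\sim-\frac43|E|^{3/2}$. For $E\to+\infty$, $\gamma\sim1/(4E)$ and $\nu\sim\sqrt E/\pi$.

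(b) The first positive zero $T$ of $s(x;E)$ has mean $1/\nu(E)$. As $E\to-\infty$, $\nu T$ converges in distribution to a unit exponential [10,11].

(c) Let $x_0$ be the position of the maximum of $\psi_1^2$. As $L\to\infty$, the function $(2/\gamma_L)\,\psi_1^2(x_0+t/\gamma_L)$ converges in probability to $\mathrm{sech}^2t$, uniformly on bounded sets [12]. In our normalization,

$$
\gamma_L=\left(\tfrac34\ln L\right)^{1/3}. \tag{11}
$$

## 2. Non-disordered *LN* cavities

Without disorder, $\psi_n=\sqrt{2/L}\,\sin(n\pi x/L)$ and $E_n=\pi^2n^2/L^2$, in any unit of length. Both mirrors see the same slope, so $\kappa_n=0$ and $g_n=2\pi^2n^2/L^3$. The mirrors are the only source of loss, and therefore $Q_n\propto(N+N_0)^3/n^2$ and $V_n\propto N+N_0$.

These are the familiar slow-light Fabry–Pérot laws [4,22], and they agree with the three-dimensional results of Ref. [5]. The mode volumes reported there grow linearly. The first two *L*35 modes have $Q\approx938\times10^4$ and $225\times10^4$, a ratio of 4.2 against the predicted 4. With disorder, both reported values drop to about $27\times10^4$, as Eq. (4) requires when the mode-independent rate $\Gamma_\infty$ dominates.

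## 3. Disordered *LN* cavities

We first determine the distribution of the mirror losses. Take $h=\psi_n^2$. The first expression in Eq. (9) has no double pole, so $\mathcal DE_j=0$ for all $j$. Its residues give $\mathcal Dw_j^+=\delta_{jn}w_n^+$. The reflection $x\to L-x$ reverses the sign of $\mathcal D$, so $\mathcal Dw_j^-=-\delta_{jn}w_n^-$. On functions of the variables $(E_j,g_j,\kappa_j)$ we therefore have $\mathcal D=\partial/\partial\kappa_n$, and Eq. (8) becomes

$$
\langle\partial F/\partial\kappa_n\rangle=\langle(w_n^+-w_n^-)F\rangle=\langle 2g_n\sinh\kappa_n\,F\rangle . \tag{12}
$$

Let $F=e^{2g_n\cosh\kappa_n}G$, where $G$ is any smooth, compactly supported function of finitely many of these variables, including $g_n$ and $\kappa_n$. Equation (12) gives $\langle e^{2g_n\cosh\kappa_n}\,\partial G/\partial\kappa_n\rangle=0$. The joint distribution multiplied by $e^{2g_n\cosh\kappa_n}$ is thus invariant under translations of $\kappa_n$. This holds for every $n$ and every finite set of modes, and the $g_n$ are fixed by the spectrum. We conclude that, *at any length, the asymmetries $\kappa_n$ are independent once the resonance frequencies are given*, with densities

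$$
\boxed{\;p(\kappa_n\,|\,E_1,E_2,\dots)=\frac{e^{-2g_n\cosh\kappa_n}}{2K_0(2g_n)}\;} \tag{13}
$$

where $K_0$ is a modified Bessel function. Since $S_n=2g_n\cosh\kappa_n$, Eqs. (4), (6) and (13) give the joint conditional distribution of all the quality factors.

We next show that there is no optimal length. A shift of $\kappa_n$ shows that the conditional average of $\exp(-t_+w_n^+-t_-w_n^-)$ is $K_0\big(2g_n\sqrt{(1+t_+)(1+t_-)}\big)/K_0(2g_n)$. It depends on $t_\pm$ only through the product $(1+t_+)(1+t_-)$. Hence

$$
\langle e^{-tS_n}\rangle=\langle e^{-t(2+t)w_n^-}\rangle\qquad(t\ge0), \tag{14}
$$

so the statistics of the total loss are determined by those at a single mirror.

Now fix a realization and move the right mirror from $L$ to $L'>L$. The fundamental level drops from $E$ to some $E'<E$. The solutions $s_E$ and $s_{E'}$ are positive on $(0,L)$, and

$$
s_Es_{E'}'-s_E's_{E'}=(E-E')\int_0^xs_Es_{E'}\,dx>0 .
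$$

Their ratio $s_{E'}/s_E$ therefore increases from 1. Consequently $w_1^-=1/\int_0^Ls_E^2\,dx$ strictly decreases when the opposite mirror recedes.

The loss at the moving mirror need not decrease, but Eq. (14) removes it from the problem. For every $p>0$, Eqs. (4) and (14) give

$$
\boxed{\;\langle Q_1^p\rangle=\frac{Q_\infty^p}{\Gamma(p)}\int_0^\infty t^{p-1}e^{-t}\,\big\langle e^{-rt(2+rt)w_1^-}\big\rangle\,dt\;} \tag{15}
$$

and the integrand increases with $L$. *The mean quality factor of the fundamental mode and all its positive moments increase strictly with cavity length, and stay below the waveguide values.* The mean loss rate also decreases strictly, because $\langle S_1\rangle=2w(L)$ with $w(L)=\langle w_1^\pm\rangle$.

To find the rate of saturation, we use $dE_1/dL=-w_1^+$ and the fact that $E_1(L)>E$ exactly when $T>L$. For $c>1$, the substitution $t=L\nu(E)$ and $\nu'=2\gamma\nu$ give

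$$
\int_L^{cL}w\,dL'=\int_{-\infty}^\infty \mathrm{Prob}(L<T\le cL)\,dE=\int_0^\infty\frac{\mathrm{Prob}(t<\nu T\le ct)}{2\gamma}\,\frac{dt}t . \tag{16}
$$

At fixed $t$ and $L\to\infty$, properties (a) and (b) give $\gamma/\gamma_L\to1$, and the probability tends to $e^{-t}-e^{-ct}$.

The limit can be taken under the integral, for the following reasons. The fundamental level of a cavity lies below those of its two independent parts, so $\mathrm{Prob}(T>x+y)\le\mathrm{Prob}(T>x)\,\mathrm{Prob}(T>y)$. Together with Markov's inequality, this gives $\mathrm{Prob}(\nu T>t)\le2^{1-t/2}$. Summing the same inequality as a geometric series gives $\langle T\rangle\le x/\mathrm{Prob}(T\le x)$, that is, $\mathrm{Prob}(\nu T\le t)\le t$. Finally, $\gamma_L/\gamma\le C(1+t)^3$ for large $L$. Indeed, the ratio is bounded when $t\le\sqrt L$, while for $t>\sqrt L$ we have $\gamma_L\le Ct$ and $1/\gamma\le C(1+\nu^2)\le C(1+t^2)$. Dominated convergence then yields

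$$
\gamma_L\int_L^{cL}w\,dL'\;\longrightarrow\;\frac12\int_0^\infty\frac{e^{-t}-e^{-ct}}t\,dt=\frac{\ln c}2 . \tag{17}
$$

Since $w$ decreases, the integral of $w$ lies between $(c-1)Lw(cL)$ and $(c-1)Lw(L)$. Letting $c\to1$ after $L\to\infty$, we obtain

$$
\langle S_1\rangle\sim\frac1{L\gamma_L}. \tag{18}
$$

In a long cavity this is much larger than the ideal value $4\pi^2/L^3$. On average, localization *increases* the mirror loss.

The shape of the loss distribution follows from Eq. (12). By the monotonicity proved above, $w_1^-$ and $w_1^+$ are smaller than their values in the left and right half-cavities, which are independent. Hence $\langle w_1^+w_1^-\rangle\le w(L/2)^2$, which is negligible compared with $w(L)$. Equation (12) with $F=e^{-tw_1^+}$ gives

$$
(1+t)\langle w_1^+e^{-tw_1^+}\rangle=\langle w_1^-e^{-tw_1^+}\rangle .
$$

The right side differs from $w(L)$ by at most $t\langle w_1^+w_1^-\rangle$. The average on the left differs from $\langle w_1^+e^{-tS_1}\rangle=\frac12\langle S_1e^{-tS_1}\rangle$ by at most the same amount. Therefore

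$$
\frac{\langle S_1e^{-tS_1}\rangle}{\langle S_1\rangle}\longrightarrow\frac1{1+t}. \tag{19}
$$

When realizations are weighted by their loss, $S_1$ thus becomes a unit exponential variable. Averaging the bounded function $r/(1+rS_1)$ with this weight gives the saturation law

$$
\boxed{\;1-\frac{\langle Q_1\rangle}{Q_\infty}\sim\frac1{L\left(\frac34\ln L\right)^{1/3}}\int_0^\infty\frac{r\,e^{-y}}{1+ry}\,dy\;} \tag{20}
$$

We now turn to the mode volume. Let $\mu(x)=\int_0^x\psi_n^2\,dx'$, and define the center $X_n=\int x\psi_n^2\,dx=L-\int\mu\,dx$ and the width

$$
\Lambda_n=\iint|x-x'|\,\psi_n^2(x)\psi_n^2(x')\,dx\,dx'=2\int_0^L\mu(1-\mu)\,dx. \tag{21}
$$

Since $dx=d\mu/\psi_n^2$, every realization satisfies $\Lambda_n\ge1/(3\max\psi_n^2)$, or $V_n\le3V_0\Lambda_n$.

Under the deformation with $h=\psi_n^2$, the mode changes by $\mathcal D\psi_n=(\mu-\frac12)\psi_n$. To verify this, note that this function vanishes at the mirrors, is orthogonal to $\psi_n$, and is mapped to $-2h'\psi_n$ by $-\partial_x^2+\xi-E_n$. It follows that $\mathcal D\mu=-\mu(1-\mu)$ and $\mathcal DX_n=\Lambda_n/2$. Equation (8) with $F=X_n$ then gives $\langle\Lambda_n\rangle=2\langle X_n(w_n^+-w_n^-)\rangle$. By reflection symmetry, $\langle X_nw_n^+\rangle=\langle(L-X_n)w_n^-\rangle$. Hence, for every mode and length,

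$$
\boxed{\;\langle\Lambda_n\rangle=L\langle S_n\rangle-4\langle X_nw_n^-\rangle,\qquad \langle V_n\rangle\le3V_0L\langle S_n\rangle\;} \tag{22}
$$

For the fundamental mode, Eqs. (18) and (22) give $\limsup\langle\gamma_L\Lambda_1\rangle\le1$. The limiting profile in (c) has width $1/\gamma_L$, so the positive part of $1-\gamma_L\Lambda_1$ tends to zero in probability. These two facts imply $\langle|\gamma_L\Lambda_1-1|\rangle\to0$. Thus $\gamma_LV_1/V_0\le3\gamma_L\Lambda_1$ is uniformly integrable, and the typical value known from Ref. [12] is also the asymptotic mean:

$$
\langle V_1\rangle\sim\frac{2V_0}{\left(\frac34\ln L\right)^{1/3}}. \tag{23}
$$

At the other extreme, $V_1\le V_0L$ vanishes as $L\to0$. *The mean volume of the fundamental mode therefore has a maximum at a finite length, and does not saturate at a nonzero value.* Since Eq. (2) contains no parameter other than $L$, the position and height of this maximum both scale as $\sigma^{-2/3}$. The decline in Eq. (23) is extremely slow, so it does not conflict with the plateau seen for $N\le35$ in Ref. [5].

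## 4. Disordered *W*1 waveguide

The fundamental mode keeps shrinking because its frequency sinks further into the gap as the cavity grows. At a fixed frequency, the Anderson modes do have a limiting size. We measure it, as in Refs. [5,6], through the inverse participation ratio, and write $P(E)$ for the mean of $\int\psi^4dx$ over waveguide modes at energy $E$.

Cut the waveguide at a point $x$. The left part supplies $z=z^+(E)$ and $A=-\partial_Ez$, and the right part supplies an independent copy $(\tilde z,\tilde A)$. Modes occur where $z+\tilde z=0$, and they have $\psi^2(x)=1/(A+\tilde A)$. This standard matching construction [8,14] gives

$$
\rho P=\Big\langle\frac{\delta(z+\tilde z)}{A+\tilde A}\Big\rangle=\int_{-\infty}^\infty\frac{dk}{2\pi}\int_0^\infty d\eta\;\Phi^2,\qquad \Phi=\langle F\rangle,\quad F=e^{-ikz-\eta A}. \tag{24}
$$

To find $\Phi$, we apply Eq. (8) at finite $L$, with the second choice of $h$ and $\zeta=E+i\lambda$. For $\eta>0$, the factor $e^{-\eta A}$ absorbs all inverse powers of $s(L;E)$, so $F$ is admissible. Equation (9) and its derivative with respect to $E$ give

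$$
\big\langle F\,[z^-(\zeta)-z^+(\zeta)]\big\rangle=-\Big\langle F\Big[\Big(\frac k\lambda+\frac\eta{\lambda^2}\Big)\big(z^+(\zeta)-z\big)+\frac{i\eta A}\lambda\Big]\Big\rangle .
$$

The terms in $z^+(\zeta)$ cancel if $\lambda^2=k\lambda+\eta$. We use the two roots $\lambda_1>0>\lambda_2$ as coordinates, so that $k=\lambda_1+\lambda_2$ and $\eta=-\lambda_1\lambda_2$. What remains is

$$
\partial\Phi/\partial\lambda_j=-i\,\langle z^-(E+i\lambda_j)\,F\rangle,\qquad j=1,2. \tag{25}
$$

As $L\to\infty$, $z^-(\zeta)$ converges in mean to the half-line Weyl function, and is approximated arbitrarily well by a function of the disorder near $x=0$. Because $\gamma>0$, the pair $(z,A)$ is approximated in probability by a function of the disorder near $x=L$. These are standard consequences of Weyl's and Oseledets' theorems [21]. Since $|F|\le1$, the average in Eq. (25) factorizes. Integrating with Eq. (10) and $\Phi\to1$ at the origin, we find

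$$
\Phi=f(\lambda_1)\,\overline{f(-\lambda_2)},\qquad f(\lambda)=\mathcal F(E+i\lambda)/\mathcal F(E). \tag{26}
$$

At $\eta=0$ this is Halperin's characteristic function [8]. Fyodorov [23] recently obtained the stationary distribution of the Riccati variable at complex energy. Its weak-absorption limit concerns the same pair $(z,A)$, so we claim no priority for that distribution. The product form (26) is what allows Eq. (24) to be evaluated.

With $dk\,d\eta=(\lambda_1-\lambda_2)\,d\lambda_1d\lambda_2$, Eq. (24) becomes $\rho P=\mathrm{Re}(J_1\overline{J_0})/\pi$, where $J_p=\int_0^\infty\lambda^pf^2\,d\lambda$. The function $f$ decays rapidly and obeys $f''=\zeta f$, $f(0)=1$ and $f'(0)=-i\Omega$. Integrating the identities

$$
(f'^2-\zeta f^2)'=-if^2,\qquad \big[\zeta(f'^2-\zeta f^2)-iff'\big]'=-3i\zeta f^2
$$

gives

$$
J_0=i(\Omega^2+E),\qquad J_1=\tfrac13\big[\Omega-2E(\Omega^2+E)\big]. \tag{27}
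$$

Hence $\mathrm{Re}(J_1\overline{J_0})=\pi\nu(|\Omega|^2-E)/3$. Dividing by $\pi\rho=2\pi\gamma\nu$, we obtain

$$
\boxed{\;P(E)=\frac{\gamma^2+\pi^2\nu^2-E}{6\gamma}=\frac\gamma3-\frac16\frac{d\ln\gamma}{dE}\;} \tag{28}
$$

Deep in the gap, $P\to\sqrt{|E|}/3$, which is the value for a sech profile. Far inside the band, $P\sim\gamma\sim1/(4E)$. At the band edge itself, $P(0)=|\mathrm{Ai}'(0)|/[3\,\mathrm{Ai}(0)]\approx0.243$, which corresponds to a participation length of about $4.1\ell$.

## 5. Role of the cavity boundary conditions

A Fabry–Pérot model with one Bloch mode and identical mirrors has $\kappa_n=0$. Equation (13) shows, for each mode and each spectrum, how this description fails. For $g_n\gg1$, $\kappa_n$ is nearly Gaussian with variance $1/(2g_n)$, and the mode reaches both mirrors equally. For $g_n\ll1$, $\kappa_n$ is nearly uniform over $|\kappa_n|<\ln(1/g_n)$, and the two losses typically differ by orders of magnitude.

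The crossover is thus at $g_n\approx1$, a condition that by Eq. (6) involves only the resonance frequencies. Inserting the ideal value of $g_n$ gives the estimate $N+N_0\approx(2\pi^2n^2)^{1/3}\ell/a$. The modes leave the Fabry–Pérot regime one after another, starting with the fundamental.

No length makes the mirrors irrelevant in all samples. The quantities $w_1^\pm$ measure both the loss at each mirror and the frequency shift caused by displacing it. Apply Eq. (19) to the bounded function that equals $1/S_1$ for $S_1>\epsilon$ and zero otherwise. For any fixed $\epsilon>0$, this gives

$$
\mathrm{Prob}\Big(Q_1<\frac{Q_\infty}{1+r\epsilon}\Big)=\mathrm{Prob}(S_1>\epsilon)\sim\frac1{L\gamma_L}\int_\epsilon^\infty\frac{e^{-y}}y\,dy. \tag{29}
$$

The factor $1/y$ is familiar from resonance widths inside the band [15,16]. Equation (29) gives its cutoff and absolute weight for the fundamental band-edge mode. The fraction of mirror-sensitive cavities falls only algebraically, as expected for a mode that can form anywhere, including next to a mirror. The length *L*31 of Ref. [5] should therefore be read as a crossover scale for one value of $\sigma$, rather than a sharp threshold.

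The theory also offers a direct test. Taking $F=w_n^+-w_n^-$ in Eq. (12) and restoring units gives

$$
\frac{\langle(\Gamma_n^+-\Gamma_n^-)^2\rangle}{\langle\Gamma_n^++\Gamma_n^-\rangle}=r\,\Gamma_\infty . \tag{30}
$$

This ratio is proportional to $\sigma^2$, and is the same for all mode orders and cavity lengths on both sides of the crossover. Deviations from it in a three-dimensional calculation would measure the corrections in $a/\ell$ that the envelope model omits.

## 6. Conclusions

We have obtained exact statistics for disordered *LN* cavities in the band-edge limit. Given the spectrum, the mirror losses follow Eq. (13) at every length. For the fundamental mode we have shown that: (i) the mean quality factor rises strictly to the *W*1 value, at the rate given in Eq. (20); (ii) the mean mode volume is bounded by the mean mirror loss, passes through a maximum, and then decreases as $(\ln N)^{-1/3}$; and (iii) the probability of remaining sensitive to the mirrors decays as $1/[N(\ln N)^{1/3}]$. At fixed frequency, the size of the waveguide Anderson modes is given by Eq. (28).

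These results assume a parabolic band edge, disorder that is uncorrelated between cells, and modes that extend over many periods. They do not apply to the shortest cavities, and we have not quantified the corrections at $\sigma=0.01a$. Within their range they show that coherent back-scattering cannot produce an optimal length for the mean $Q$. An optimum such as the threshold minimum of Ref. [4] must come from effects outside the leading-order passive model.
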